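\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\pc{p_{\mathrm{c}}}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cE{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\title{Essential enhancements by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014 Balister, Bollob\'as and Riordan found a gap in the argument of
Aizenman and Grimmett that an essential enhancement lowers the critical
probability. For site percolation on $\Z^2$ and $\Z^3$ they filled it by a
case analysis of how an induced path can enter a given ball. In this paper we
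let the ball move, and replace the case analysis by a short counting argument.
The proof is the same in every dimension, so it also settles the case of site
percolation on $\Z^d$, $d\ge4$, which they left open.
\end{abstract}

\section{Introduction}

Fix $d\ge2$. A \emph{configuration} is a subset $\omega$ of $\Z^d$, whose
elements are called \emph{open} sites; we identify it with the subgraph of the
lattice that it induces. In \emph{site percolation} the sites are open
independently with probability $p$, and the \emph{critical probability} $\pc$
is the threshold above which the origin has a positive chance of lying in an
infinite component of $\omega$. The only result from percolation theory that
we need is the classical fact that $0<\pc<1$; see~\cite{BRbook,Grimmett}.

Throughout, $\|\cdot\|$ is the $\ell_1$ norm, and $B_r(c)$ and $S_r(c)$ are
the sets of sites $x$ with $\|x-c\|\le r$ and $\|x-c\|=r$, respectively. We
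omit $c$ when it is the origin. A \emph{direction} is one of the $2d$ unit
vectors $\pm e_1,\dots,\pm e_d$, and the \emph{corners} of $B_r(c)$ or
$S_r(c)$ are the sites $c+re$ with $e$ a direction.

An \emph{enhancement} of \emph{range} $k$ assigns to each configuration
$\omega$ a set $\cE_0(\omega)\subseteq B_k$ determined by $\omega\cap B_k$. No
monotonicity or symmetry is assumed. \emph{Activating} the enhancement at $z$
opens the sites of $\cE_z(\omega)=z+\cE_0(\omega-z)$, so if $\alpha$ is the
set of activated sites, then the \emph{enhanced configuration} is
\[
 \cE(\omega,\alpha)=\omega\cup\bigcup_{z\in\alpha}\cE_z(\omega).
\]
Under the measure $\Prb_{p,s}$, each site belongs to $\omega$ with probability
$p$ and to $\alpha$ with probability $s$, all choices being independent. We
write $\theta(p,s)$ for the probability that $\cE(\omega,\alpha)$ has an
infinite component containing $0$. The enhancement is \emph{essential} if, for
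some $\omega$, there is a doubly infinite path in $\omega\cup\cE_0(\omega)$
but none in $\omega$. Our aim is to give a short proof of the following
result.

\begin{theorem}\label{thmain}
Let $d\ge2$, and let $\cE_0$ be an essential enhancement of site percolation
on $\Z^d$. For every $0<s\le1$ there is a $\pi(s)<\pc$ such that
$\theta(p,s)>0$ whenever $\pi(s)<p<\pc$.
\end{theorem}

This statement goes back to Aizenman and Grimmett~\cite{AG}, who reduced it to
a problem about rerouting paths. Balister, Bollob\'as and Riordan~\cite{BBR}
showed that the rerouting proposed in~\cite{AG} is not always possible. They
formulated a substitute~\cite[Conjecture~7]{BBR} and verified it, by separate
arguments, for $d=2$ and $d=3$; these two cases of Theorem~\ref{thmain} are
their main result. As far as we know, the cases $d\ge4$ have remained open.

Much of our framework comes from these two papers. The differential
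inequality, and the plan of inserting a fixed finite configuration into an
open path, are from~\cite{AG}. From~\cite{BBR} we take the reduction to a
single induced path, the use of $\ell_1$-balls, and the observation that the
difficulty is then confined to the corners. The new point is that a difficult
corner need never be analysed. In~\cite{BBR} the path is rerouted around a
prescribed site, but any nearby site would do as well. If every nearby ball
centred on or next to the path had a difficult corner, then these corners
would all have to be different, and we shall see that there is no room for so
many. Thus we bypass Conjecture~7 of~\cite{BBR} rather than prove it.

In Section~\ref{sec_prob} we reduce Theorem~\ref{thmain} to a deterministic
claim, and in Section~\ref{sec_switch} we reduce that claim to a statement
about one path, Lemma~\ref{lpath}. Section~\ref{sec_ball} deals with a ball
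having no difficult corner, and Section~\ref{sec_count} contains the counting
argument.

\section{The probabilistic argument}\label{sec_prob}

From now on $\cE_0$ is a fixed essential enhancement of range $k$. Let $\cR_L$
be the set of \emph{states} $(\omega,\alpha)$ for which $\cE(\omega,\alpha)$
contains a path from $0$ to $S_L$. In the state $(\omega,\alpha)$, a site $x$
is \emph{$p$-pivotal} if $(\omega\cup\{x\},\alpha)\in\cR_L$ and
$(\omega\setminus\{x\},\alpha)\notin\cR_L$. It is \emph{$s$-pivotal} if
$(\omega,\alpha\cup\{x\})\in\cR_L$ and
$(\omega,\alpha\setminus\{x\})\notin\cR_L$.

\begin{claim}\label{clpiv}
There is a constant $M$, independent of $L$, with the following property. If
$x$ is $p$-pivotal and $M<\|x\|<L-M$, then some site of $B_M(x)$ can be made
$s$-pivotal by changing the state only within $B_M(x)$.
\end{claim}

We deduce the theorem as in~\cite{AG}, except that we hold the density fixed
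near $0$ and near $S_L$, so that pivotal sites there play no role. (A similar
device is used in near-critical percolation; see, for example, \cite{Nolin}.)

\begin{proof}[Proof that Claim~\ref{clpiv} implies Theorem~\ref{thmain}]
As $\theta$ is increasing in $s$, we may assume that $s\le1/2$. Set
\[
 \delta=\tfrac12\min\{\pc,1-\pc,s\},\quad b=|B_M|,\quad K=b\delta^{-2b},\quad
 \eps=\min\{\delta,s/(4K)\},
\]
and $q=\pc+\eps$. For $L$ large, let $\Lambda=\{x:M<\|x\|<L-M\}$. Define
$\Q_{p,t}$ in the same way as $\Prb_{p,t}$, except that sites outside
$\Lambda$ belong to $\omega$ with probability $q$, and let
$\tau(p,t)=\Q_{p,t}(\cR_L)$. The event $\cR_L$ depends on finitely many sites
and is increasing in $\alpha$, so differentiating one site at a time gives
\[
 \frac{\partial\tau}{\partial p}\le
 \sum_{x\in\Lambda}\Q_{p,t}(x\text{ is $p$-pivotal}),\qquad
 \frac{\partial\tau}{\partial t}=\sum_{z}\Q_{p,t}(z\text{ is $s$-pivotal}).
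\]

Suppose that $|p-\pc|\le\eps$ and $s/2\le t\le s$, so that
$p,q,t\in[\delta,1-\delta]$. Given the state outside $B_M(x)$, each
possibility inside has probability at least $\delta^{2b}$. Hence, by
Claim~\ref{clpiv}, for $x\in\Lambda$ we have
\[
 \delta^{2b}\,\Q_{p,t}(x\text{ is $p$-pivotal})\le
 \sum_{z\in B_M(x)}\Q_{p,t}(z\text{ is $s$-pivotal}).
\]
Summing over $x$ yields
$\partial\tau/\partial p\le K\,\partial\tau/\partial t$.

Now let $\pc-\eps<p<\pc$. Since $K(q-p)\le s/2$, the function $\tau$ is
non-decreasing along the line segment from $(q,s/2)$ to $(p,s)$. Thus
$\tau(p,s)\ge\tau(q,s/2)\ge\theta(q,0)$. Finally, let $n=L-M-2k-1$. The event
$\cR_n$ contains $\cR_L$ and depends only on the state in $B_{n+2k}$, where
$\Prb_{p,s}$ and $\Q_{p,s}$ differ only in the density of $\omega$ at the $b$
sites of $B_M$. Therefore
\[
 \Prb_{p,s}(\cR_n)\ge\delta^b\,\Q_{p,s}(\cR_n)\ge\delta^b\,\theta(q,0)>0.
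\]
Letting $L\to\infty$ proves the theorem with $\pi(s)=\pc-\eps$.
\end{proof}

\section{Reducing to a single path}\label{sec_switch}

Let $D$ be a finite set of sites, and let $u$ and $v$ be distinct sites
outside $D$. A \emph{switch for $\{u,v\}$ in $D$} is a set $\eta\subseteq D$,
together with a \emph{centre} $z$ satisfying $B_k(z)\subseteq D$, such that

(i) $\eta\cup\{u,v\}$ contains no path from $u$ to $v$, but

(ii) $\eta\cup\{u,v\}\cup\cE_z(\eta)$ contains such a path.

\noindent
We write $D^+$ for the set of sites within distance $1$ of $D$. Note that if a
path meets $D$ and has both ends outside $D^+$, then its first and last sites
in $D^+$ are distinct and lie outside $D$.

\begin{lemma}\label{lpath}
There is a constant $R$ with the following property. Let $P$ be an induced
path through a site $x$, with both ends outside $B_R(x)$. Then there is a set
$D$ meeting $P$, with $D^+\subseteq B_R(x)$, that contains a switch for the
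first and last sites of $P$ in $D^+$.
\end{lemma}

\begin{proof}[Proof that Lemma~\ref{lpath} implies Claim~\ref{clpiv}]
Take $M=R+k$. Let $x$ be $p$-pivotal in $(\omega,\alpha)$, with
$M<\|x\|<L-M$; we may assume that $x\in\omega$. Remove the sites of $B_M(x)$
from $\alpha$ one at a time. If one of these removals destroys $\cR_L$, then
the site removed is $s$-pivotal and we are done. If not, then $x$ is still
$p$-pivotal at the end. So we may assume that $\alpha\cap B_M(x)=\emptyset$.

Now no activated enhancement inspects or opens a site of $B_R(x)$. Thus, if we
replace $\omega\cap B_R(x)$ by any $\sigma\subseteq B_R(x)$, the enhanced
configuration becomes $\xi\cup\sigma$, where
$\xi=\cE(\omega,\alpha)\setminus B_R(x)$. Choose a minimal
$\sigma\subseteq\omega\cap B_R(x)$ such that $\xi\cup\sigma$ contains a path
from $0$ to $S_L$, and let $P$ be a shortest such path. Then $P$ is induced,
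passes through $x$, and has its ends outside $B_R(x)$. Take $D$ as in
Lemma~\ref{lpath}, let $u$ and $v$ be the first and last sites of $P$ in
$D^+$, and let $\eta$ be the switch, with centre $z$. We show that $z$ is
$s$-pivotal once $\omega\cap B_R(x)$ is replaced by
\[
 \sigma'=(\sigma\setminus D^+)\cup\{u,v\}\cup\eta.
\]

Since $D$ meets $P$, the set $\sigma'\setminus D$ is a proper subset of
$\sigma$. By minimality, any path from $0$ to $S_L$ in $\xi\cup\sigma'$ must
therefore visit $D$. It can enter and leave $D$ only through $u$ and $v$, so
by (i) there is no such path. On the other hand, activating $z$ opens
$\cE_z(\eta)$. We can then follow $P$ from $0$ to $u$, cross to $v$ by (ii),
and follow $P$ again to $S_L$.
\end{proof}

\section{Switches in a ball}\label{sec_ball}

Call a pair of sites of $S_r$ \emph{blocked} if it has the form
$\{re,(r-1)e+f\}$, where $e$ and $f$ are orthogonal directions. The trouble
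with such a pair is that the only neighbour of the corner $re$ in $B_{r-1}$ is
adjacent to both sites. The next lemma says that nothing else can go wrong.
For $d=3$ it is essentially contained in~\cite[Lemmas~6, 8 and~9]{BBR}.

\begin{lemma}\label{lball}
If $r$ is large enough, then $B_{r-1}$ contains a switch for every pair of
distinct sites of $S_r$ that is not blocked.
\end{lemma}

Two paths are \emph{separated} if they are at distance at least $2$ from each
other. To construct such paths, it is convenient to give each site $x$ the
$2d$ non-negative \emph{coordinates} $x_e=\max\{x\cdot e,0\}$, one for each
direction $e$. Then $\|x-y\|=\sum_e|x_e-y_e|$, so a step in the lattice raises
or lowers exactly one coordinate by $1$. If $u$ and $v$ are distinct sites of
$S_r$, then their coordinates have the same sum, so there are directions
$e\ne f$ with
\begin{equation}\label{ef}
 u_e>v_e\qquad\text{and}\qquad v_f>u_f.
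\end{equation}
An \emph{$e$-path} is a path each step of which either raises the
$e$-coordinate or lowers some other coordinate. When \eqref{ef} holds,
\begin{equation}\label{sep}
 \text{any $e$-path from $u$ is separated from any $f$-path from $v$.}
\end{equation}
Indeed, if $x$ is on the first and $y$ on the second, then
$x_e\ge u_e>v_e\ge y_e$ and $y_f\ge v_f>u_f\ge x_f$.

\begin{proof}[Proof of Lemma~\ref{lball}]
Call a pair in $S_r$ \emph{good} if it has a switch in $B_{r-1}$ with centre
$0$. For $m<r$, say that a pair in $S_r$ and a pair in $S_m$ are \emph{linked}
if they are joined by two separated paths whose inner vertices lie in
$B_{r-1}\setminus B_m$. In this case, if the pair in $S_m$ is good then so is
the pair in $S_r$: we simply attach the two paths to the switch, noting that
only their ends in $S_m$ have neighbours in $B_{m-1}$. We find one good pair
and then work outwards.

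\medskip\noindent
\emph{Step 1: some pair is good.}
Take $\omega$ containing no doubly infinite path such that
$\omega\cup\cE_0(\omega)$ contains one, $Q$ say. Let $Q_0$ be the part of $Q$
from its first to its last site in $B_k$, and choose $m>k$ with
$Q_0\subseteq B_{m-1}$. Follow $Q$ away from the two ends of $Q_0$ until it
first reaches $S_m$, at $u$ and $v$. The two tails of $Q$ starting at $u$ and
$v$ are disjoint and lie in $\omega$. They are in different components of
$\omega$, since a shortest path between them would create a doubly infinite
path. Hence $\omega\cap B_{m-1}$ is a switch for $\{u,v\}$.

\medskip\noindent
\emph{Step 2: some pair of corners of $S_n$ is good, where $n=2m+1$.}
For the pair just found, choose $e$ and $f$ as in \eqref{ef}. From $u$, take
$m$ steps in direction $e$, lower all other coordinates to $0$, and continue
in direction $e$ to $ne$. Join $v$ to $nf$ in the same way. By \eqref{sep},
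these paths link $\{u,v\}$ to $\{ne,nf\}$.

\medskip\noindent
\emph{Step 3: every pair of corners of $S_\ell$ is good, where $\ell=2n+3$.}
Let $\rho=n+1$. For each two consecutive directions $g,h$ in the cyclic order
$e_1,\dots,e_d,-e_1,\dots,-e_d$, join $\rho g$ to $\rho h$ by two straight
segments meeting at $\rho(g+h)$. This gives an induced cycle in
$B_{\ell-1}\setminus B_n$ through all the corners of $S_\rho$. Any two pairs
of these corners can be joined by two disjoint arcs of the cycle (an arc may
be a single site), and such arcs are separated. Extend each arc along the
axes, inwards to $S_n$ at one end and outwards to $S_\ell$ at the other. As
the whole cycle has $\ell_\infty$ norm $\rho$, the paths remain separated. In
this way we can link the pair from Step~2 to any pair of corners of $S_\ell$.

\medskip\noindent
\emph{Step 4: if $r\ge\ell+3$, every unblocked pair $\{u,v\}$ in $S_r$ is
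good.}
Choose $e$ and $f$ as in \eqref{ef}. Starting from $u$, repeat the following
move until the current site $x$ is a multiple of $e$: if $\|x\|=r-2$, raise
$x_e$; otherwise lower a positive coordinate other than $x_e$, choosing $x_f$
whenever it is positive. This produces an $e$-path which, apart from $u$, lies
in $S_{r-1}\cup S_{r-2}$. Follow it by a straight segment inwards to $\ell e$.
Join $v$ to $\ell f$ by the same rule, with $e$ and $f$ interchanged. It
suffices to check that the two resulting paths are separated.

The $e$-path and the $f$-path are separated by \eqref{sep}, and the two
straight segments are clearly separated. By symmetry, it remains to rule out a
site $y$ of the $f$-path within distance $1$ of some $je$, $j\ge\ell$. Since
$y_f\ge v_f\ge1$, we would have $y=je+f$, with $f$ orthogonal to $e$. As
$y_f=1$, no step from $v$ to $y$ raised a coordinate; as $y_e>0$, all these
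steps lowered the $e$-coordinate. Thus $v=(r-1)e+f$. But then $u_e>v_e$ forces
$u=re$, and $\{u,v\}$ is blocked.
\end{proof}

\section{The proof of Lemma~\ref{lpath}}\label{sec_count}

We now try all the balls of one fixed radius that are centred on or next to
the path.

\begin{proof}[Proof of Lemma~\ref{lpath}]
We may take $x=0$. Fix $r\ge2$ such that Lemma~\ref{lball} applies to both $r$
and $r+1$. Let $\lambda=1+1/(2d+1)$, choose a positive integer $J$ with
$\lambda^J>(2Jr+1)^d$, and set $R=Jr+1$. Suppose that for some path $P$ there
is no set $D$ as required.

Let $c\in P^+\cap B_{R-r-1}$. Then $B_r(c)$ meets $P$, and
$B_r(c)^+=B_{r+1}(c)\subseteq B_R$. Since we cannot take $D=B_r(c)$,
Lemma~\ref{lball}, translated by $c$, shows that the first and last sites $u$
and $v$ of $P$ in $B_{r+1}(c)$ satisfy
\begin{equation}\label{corner}
 \{u,v\}=\{w+e,w+f\},\qquad w=c+re,
\end{equation}
for some orthogonal directions $e$ and $f$. Define $\varphi(c)=w$. We need two
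properties of this map.

\medskip
First, \emph{$\varphi(c)\in P^+\setminus P$.} Certainly $w$ is adjacent to $u$
and $v$. If $w$ were on the induced path $P$, then $u,w,v$ would be
consecutive, and so would be the only sites of $P$ in $B_{r+1}(c)$. None of
them is within distance $1$ of $c$, contradicting $c\in P^+$.

\medskip
Second, \emph{$\varphi$ is injective.} Suppose that
$\varphi(c)=\varphi(c')=w$ with $c'\ne c$. All neighbours of $w$ lie in
$B_{r+1}(c)$, so $u$ and $v$ are the first and last neighbours of $w$ along
$P$. They are thus determined by $w$, and are the same for $c'$ as for $c$. By
\eqref{corner} it follows that $c=w-re$ and $c'=w-rf$. Moreover, $u$ and $v$
are the first and last sites of $P$ in $D^+$, where $D=B_r(c)\cup B_r(c')$.
Writing $(i,j)$ for $w+ie+jf$, consider the separated paths
\[
 (1,0),\ (1,-1),\ (0,-1),\ (-1,-1)\qquad\text{and}\qquad(0,1),\ (-1,1)
\]
shown in Figure~\ref{fig}. They start at the two sites of $\{u,v\}$ and
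thereafter lie in $D$. They meet $B_r(c)$ only in their final sites
$(-1,\pm1)$, which lie in $S_r(c)$ and are not corners. By Lemma~\ref{lball},
$B_{r-1}(c)$ contains a switch for these final sites. Attaching the two paths
gives a switch for $\{u,v\}$ in $D$, contrary to our assumption.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{22pt}
\begin{picture}(8,6.4)(-4,-3.2)
 \put(-3,3){\line(1,-1){6}}
 \put(0,0){\line(-1,-1){3}}
 \put(0,0){\circle{0.28}}
 \put(1,0){\circle*{0.28}}
 \put(1,-1){\circle*{0.28}}
 \put(0,-1){\circle*{0.28}}
 \put(-1,-1){\circle*{0.28}}
 \put(0,1){\circle*{0.28}}
 \put(-1,1){\circle*{0.28}}
 \put(-0.75,-0.1){$w$}
 \put(1.3,-0.1){$w+e$}
 \put(0.3,0.95){$w+f$}
 \put(-3.6,-0.1){$B_r(c)$}
 \put(-0.7,-2.7){$B_r(c')$}
 \linethickness{1.5pt}
 \put(1,0){\line(0,-1){1}}
 \put(1,-1){\line(-1,0){2}}
 \put(0,1){\line(-1,0){1}}
\end{picture}
\caption{Two balls blocked at the same corner $w$. The second ball provides a
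way into the first.}\label{fig}
\end{figure}

\medskip
It remains to count. Let $a_n=|P^+\cap B_n|$, so $a_0=1$. Every site of
$P^+\cap B_n$ is within distance $1$ of a site of $P\cap B_{n+r}$, so
$|P\cap B_{n+r}|\ge a_n/(2d+1)$. For $n\le R-r-1$, the map $\varphi$ sends
$P^+\cap B_n$ injectively into $(P^+\setminus P)\cap B_{n+r}$. Hence
\[
 a_{n+r}\ge a_n+|P\cap B_{n+r}|\ge\lambda a_n.
\]
Applying this with $n=0,r,\dots,(J-1)r$ gives
$\lambda^J\le a_{Jr}\le(2Jr+1)^d$, contradicting the choice of $J$. This proves
Lemma~\ref{lpath}, and with it Theorem~\ref{thmain}.
\end{proof}

\end{document}
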